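\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The spectrum for large sets of $t$-$(v,t+1,\lambda)$ designs,\\
up to polynomially many orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $t$ and $N$, we prove that the $(t+1)$-subsets of a $v$-set can be partitioned into $N$ $t$-designs of equal index for every $v$ satisfying the divisibility conditions, except possibly the first $(2t+2)^{55}$ such values. In particular, Teirlinck's theorem holds with index $(2t+2)^{55}\lcm(1,\dots,t+1)$ in place of $(t+1)!^{2t+1}$. This is best possible apart from the polynomial factor.
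\end{abstract}

\section{Introduction}

A (simple) $t$-$(v,k,\lambda)$ {\it design} is a family of $k$-subsets of a $v$-set, called {\it blocks}, such that every $t$-subset lies in exactly $\lambda$ blocks. The numbers $t$, $v$ and $\lambda$ are its {\it strength}, {\it order} and {\it index}. A {\it large set} $\LS[N](t,k,v)$ is a partition of all $k$-subsets of a $v$-set into $N$ such designs with the same index. Our main subject is the case $k=t+1$, where the index is $(v-t)/N$.

Let $\Lambda(N,t)$ be the part of $\lcm(1,\dots,t+1)$ formed by the primes dividing $N$:
$$\Lambda(N,t)=\prod_{\ell\mid N,\ \ell\text{ prime}}\ell^{\lfloor\log_\ell (t+1)\rfloor}.$$
The standard divisibility conditions can be written as follows (see Section 4).

\begin{theorem}\label{nec}
If an $\LS[N](t,t+1,v)$ exists, then $v=t+mN\Lambda(N,t)$ for some integer $m\ge1$.
\end{theorem}

We call these orders {\it admissible}. For strength two the existence problem is settled, and Niu, Cao and Javadi \cite{NCJ} completed its solution for group divisible designs of type $g^u$ with block size three and any index. For arbitrary strength there are two main results.

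\begin{theorem}\label{known}
1. If $\lambda=(t+1)!^{2t+1}$, then an $\LS[N](t,t+1,t+N\lambda)$ exists for every $N$ {\rm (Teirlinck \cite{T87})}.

\noindent 2. For $k>t$ there is a $v_0(t,k)$ such that an $\LS[N](t,k,v)$ exists whenever $v>v_0(t,k)$ and the divisibility conditions hold {\rm (Keevash \cite{K2})}.
\end{theorem}

Both leave open how large the parameters have to be in terms of $t$. Teirlinck \cite{T89} lowered his index, but its logarithm remains of order $t^2$. No value of $v_0$ is given in \cite{K2}, and the explicit bound in \cite{K3} for a single Steiner system is doubly exponential. Recently, Steiner systems $S(t,t+1,v)$ with $v<3^{9t+15}$ were constructed in \cite{D}. The recursion of Ajoodani-Namini \cite{AN} gives large sets whose order and block size grow exponentially with $t$. The Fourier method of \cite{KLP,LRV} gives good bounds, but it needs a block size larger than a constant multiple of $t$.

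We prove that the number of exceptional orders is at most polynomial in $t$, whatever the number of designs.

\begin{theorem}\label{main}
Let $t\ge1$ and $N\ge1$. An $\LS[N](t,t+1,t+mN\Lambda(N,t))$ exists for every $m\ge(2t+2)^{55}$.
\end{theorem}

For example, suppose that $N$ is a prime power or has no prime factor below $t+2$. Then $\Lambda(N,t)\le t+1$, so the divisibility conditions are sufficient as soon as the index is at least $(2t+2)^{56}$, for all $v$. For bounded $N$ we get large sets of strength $t$ and block size $t+1$ on polynomially many points. We also determine the best index in Teirlinck's theorem up to a polynomial factor.

\begin{theorem}\label{teir}
Let $\lambda^*(t)$ be the least $\lambda$ such that an $\LS[N](t,t+1,t+N\lambda)$ exists for every $N$. Then
$$\lcm(1,\dots,t+1)\le\lambda^*(t)\le(2t+2)^{55}\lcm(1,\dots,t+1).$$
In particular, $\lambda^*(t)=e^{(1+o(1))t}$.
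\end{theorem}

The exponent $55$ has not been optimized. We do not decide the orders with $m<(2t+2)^{55}$, and in particular we do not construct Steiner systems.

The proof starts by coloring each block with the sum of the labels of its points, as in \cite{GS}, with $t$ infinite points as in \cite{T87}. We correct this coloring with signed terms and then remove the signs. Signed designs go back to Graver and Jurkat \cite{GJ} and Wilson \cite{W}, and their description by products of differences to Graham, Li and Li \cite{GLL}. Turning a signed solution into a true one by exchanges placed with a random greedy algorithm is an idea of Keevash \cite{K1,K3}. Our contribution is an explicit signed solution in which every block carries at most one positive and one negative color, and which splits into pieces that each need only polynomially much extra room.

Section 2 translates large sets into polynomials and gives two identities. Section 3 constructs the pieces and removes their signs. Section 4 fits the pieces together and proves Theorems \ref{main} and \ref{teir}. Section 5 treats group divisible designs and larger blocks.

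\section{Balanced polynomials}

In Sections 2 and 3 we fix $t\ge1$ and $N\ge2$, and put $k=t+1$, $\Lambda=\Lambda(N,t)$ and $G=\Z_N$. Let $R=\Z[G]$ be the group ring, with basis $[a]$, $a\in G$, and product $[a][b]=[a+b]$. Let $\Gamma=\sum_{a\in G}[a]$. The ideal generated by $\Gamma$ is $\Z\Gamma$. A map from a finite set to $G$ is {\it uniform} if it takes all values equally often.

Our polynomials have coefficients in $R$. Each point $s$ has a variable $y_s$, and $y^S=\prod_{s\in S}y_s$. Let $D$ be the sum of the partial derivatives with respect to all variables. A polynomial $F$ is {\it balanced} if $DF\equiv0\pmod\Gamma$. Balanced polynomials form an $R$-algebra. It contains every difference of two variables, and it contains $\sum_{s\in Z}[\theta(s)]y_s$ whenever $\theta:Z\to G$ is uniform.

\begin{lemma}\label{crit}
Let $c$ be a map from the $k$-subsets of a $v$-set to $G$. If $F=\sum_S[c(S)]y^S$ is balanced, then the color classes of $c$ form an $\LS[N](t,k,v)$.
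\end{lemma}

\begin{proof}
For a $t$-set $T$, the coefficient of $y^T$ in $DF$ is $\sum_{s\notin T}[c(T\cup\{s\})]$. This lies in $\Z\Gamma$ exactly when all colors occur equally often on the blocks containing $T$.
\end{proof}

From now on {\it terms of total degree greater than $k$ are discarded}. Thus polynomials with constant term $1$ are invertible. Let $\Theta=\sum_y(1+y)\,\partial/\partial y$, summed over all variables. We call $A$ an {\it invariant} if $\Theta A$ has no terms of degree at most $t$. Discarded terms do not affect this condition. Since $\Theta$ is a derivation, the invariants form an $R$-algebra. For any variables $y,y',y''$ we have $\Theta(y-y')=y-y'$ and $\Theta(1+y'')=1+y''$. Hence
\begin{equation}\label{basic}
\frac{y-y'}{1+y''}\quad\text{is an invariant.}
\end{equation}
An {\it $f$-multiple} is a product of $f$ and an invariant.

\begin{lemma}\label{infty}
Let $A$ be congruent to an invariant modulo $\Gamma$, and let $W=\prod_{i=1}^t(1+y_{\infty_i})$. Then the part of $AW$ of degree $k$ is balanced.
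\end{lemma}

\begin{proof}
We have $\Theta W=tW$, so $\Theta(AW)\equiv tAW\pmod\Gamma$ in degrees at most $t$. Let $F$ and $F'$ be the parts of $AW$ of degrees $k$ and $t$. In degree $t$ the congruence reads $DF+tF'\equiv tF'$.
\end{proof}

The next lemma lets us replace powers of a variable by sets of points.

\begin{lemma}\label{lin}
There are multilinear polynomials $h_0=1,h_1,\dots,h_k$, in at most $k^2$ variables altogether, such that $h_i$ is homogeneous of degree $i$, has coefficients in $\{0,\pm1\}$, and satisfies $Dh_i=ih_{i-1}$ for $i\ge1$.
\end{lemma}

\begin{proof}
Suppose $h_0,\dots,h_{i-1}$ are defined. Take new variables $y,z_1,\dots,z_i$ and consider
$$y^i-(y-z_1)\cdots(y-z_i).$$
It has degree less than $i$ in $y$, and $D$ maps it to $iy^{i-1}$. Let $h_i$ be obtained by expanding it and replacing each $y^j$ by $h_j$. This replacement commutes with $D$ by induction, so $Dh_i=ih_{i-1}$. Different terms of the expansion use different subsets of $\{z_1,\dots,z_i\}$, so the coefficients of $h_i$ lie in $\{0,\pm1\}$. In all, $1+\dots+k\le k^2$ variables remain.
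\end{proof}

To {\it linearize} a variable $y$ means to replace each power $y^i$ by $h_i$, written in new variables reserved for $y$. This operation commutes with $D$, and the images of different monomials have no monomial in common.

The following is a group ring form of the cyclotomic identity (see \cite{MR}). It is the only step of the construction that uses the value of $\Lambda$.

\begin{lemma}\label{witt}
There is a list $\mathcal L$ of triples $(a,d,\epsilon)$ with $a\in G$, $2\le d\le k$ and $\epsilon=\pm1$, in which each $a$ occurs at most $(k^2-1)\Lambda$ times, such that
$$\prod_{a\in G}(1+[a]x)^{\Lambda}\prod_{(a,d,\epsilon)\in\mathcal L}\left(\frac{1-[a](-x)^d}{1-[a+1](-x)^d}\right)^{\epsilon}\equiv1\pmod\Gamma .$$
\end{lemma}

\begin{proof}
Put $\Gamma_j=\sum_{a\in G}[ja]$, and let $\mu$ be the M\"obius function. For $1\le d\le k$ define rational numbers $n_d(a)$ by
$$\sum_{a\in G}n_d(a)[a]=\frac{\Lambda}{d}\sum_{e\mid d}\mu(e)\Gamma_e .$$
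Then $n_1(a)=\Lambda$, and $\sum_an_d(a)=0$ for $d\ge2$. If a prime $\ell\mid d$ does not divide $N$, then $\Gamma_{\ell e}=\Gamma_e$ for all $e$, and so $n_d=0$. Otherwise $d\mid\Lambda$ and
$$n_d(a)=\frac\Lambda d\prod_{\ell\mid d,\ \ell\mid a}(1-\ell),$$
where $\ell$ runs over primes. In both cases $n_d$ is integer valued, $|n_d(a)|\le\Lambda$, and $n_d$ has a period that divides $N$ and is at most $d$.

Put $\xi=-x$ and $\Pi=\prod_{d=1}^k\prod_{a\in G}(1-[a]\xi^d)^{n_d(a)}$. For $1\le j\le k$, the coefficient of $-\xi^j/j$ in $\log\Pi$, computed over $\Q[G]$, is
$$\sum_{d\mid j}d\sum_an_d(a)[ja/d]=\Lambda\sum_{d\mid j}\sum_{e\mid d}\mu(e)\Gamma_{ej/d}=\Lambda\sum_{i\mid j}\Gamma_i\sum_{e\mid i}\mu(e)=\Lambda\Gamma .$$
So the nonconstant coefficients of $\Pi$ lie in $\Q\Gamma\cap R=\Z\Gamma$.

For $d\ge2$ the sum of $n_d$ over a period is zero. Hence $r_d(a)=n_d(0)+\dots+n_d(a)$ is well defined on $G$, with $|r_d(a)|\le d\Lambda$ and $n_d(a)=r_d(a)-r_d(a-1)$. Let $\mathcal L$ contain $|r_d(a)|$ copies of $(a,d,\operatorname{sgn}r_d(a))$. Then the product in the statement equals $\Pi$, and each $a$ occurs at most $(2+\dots+k)\Lambda\le(k^2-1)\Lambda$ times.
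\end{proof}

\section{Constructions for balanced pieces}

Every point $s$ will have a {\it label} $\sigma(s)\in G$, and we write $\sigma(S)=\sum_{s\in S}\sigma(s)$. A {\it cell} is a set of $N\Lambda$ points on which $\sigma$ is uniform. Let $X$ be the disjoint union of $m$ cells and $t$ {\it infinite points} $\infty_1,\dots,\infty_t$ of label $0$. For a nonempty set $E$ of at most $k$ of these cells, put
$$F_E=\sum_S[\sigma(S)]y^S,$$
where $S$ runs over the $k$-subsets of $X$ that meet exactly the cells in $E$. In this section we make $F_E$ balanced with the help of extra points. In Section 4 the extra points will be placed in other cells of $X$.

Fix a set $P$ of labeled {\it columns}, in which every label occurs $k^2\Lambda$ times. Choose $\Lambda$ columns of each label and say that they have {\it kind} $0$. To each entry $(a,d,\epsilon)$ of the list in Lemma~\ref{witt}, assign its own further column of label $a$, and say that this column has kind $(d,\epsilon)$. Columns that have a kind are {\it active}. For an active column $p$ of label $a$, put
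\begin{align*}
f_p&=1+[a]x, & \rho_p&=1+[a]y &&\text{if $p$ has kind $0$},\\
f_p&=\left(\frac{1-[a](-x)^d}{1-[a+1](-x)^d}\right)^{\epsilon}, & \rho_p&=1 &&\text{if $p$ has kind $(d,\epsilon)$}.
\end{align*}
The variable $y$ is used only for kind $0$. By Lemma~\ref{witt},
\begin{equation}\label{prodf}
\prod_{p\text{ active}}f_p\equiv1\pmod\Gamma .
\end{equation}

\begin{lemma}\label{local}
Let $p$ be an active column of label $a$. There are polynomials
$$A_p=\sum_{w\in\mathcal W}\varepsilon_w[e_wa+c_w]\,w,\qquad B_p=\sum_{w\in\mathcal W}\varepsilon_w[e'_wa+c'_w]\,w$$
in $x$, $y$ and at most $12k^3$ {\rm private} variables, with the following properties.

\noindent (1) Both $\rho_p+A_p$ and $B_p$ are $f_p$-multiples.

\noindent (2) The set of monomials $\mathcal W$, the signs $\varepsilon_w$ and the integers $e_w,e'_w,c_w,c'_w$ depend only on the kind of $p$, and $1\le e_w,e'_w\le k$.

\noindent (3) Each $w\in\mathcal W$ has degree at least $2$, contains a private variable, and has degree at most $1$ in $y$. No two members of $\mathcal W$ differ only in the exponent of $x$.
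\end{lemma}

\begin{proof}
Every coefficient below is written as $\pm[ea+c]$, where the sign and the integers $e\ge0$ and $c$ depend only on the kind. We call $e$ its {\it slope}.

{\bf Step 1:} Let $g=1+\gamma x^b$, where $1\le b\le k$ and $\gamma=\pm[ea+c]$ with $e\le b$. Take $2k$ new private variables $z_i,z'_i$, and put $\zeta_i=(x-z_i)/(1+z'_i)$. Define
\begin{align*}
\tilde g&=g\sum_{0\le j\le k/b}(-\gamma)^j\zeta_1\cdots\zeta_{jb}\\
&=1+\sum_{1\le j\le k/b}(-\gamma)^j\zeta_1\cdots\zeta_{(j-1)b}\bigl(\zeta_{(j-1)b+1}\cdots\zeta_{jb}-x^b\bigr).
\end{align*}
By \eqref{basic}, $\tilde g$ is a $g$-multiple. The product $\zeta_1\cdots\zeta_{jb}$ has coefficients in $\{0,\pm1\}$. The $j$-th summand in the second line retains exactly those of its monomials that contain a private variable with subscript greater than $(j-1)b$. So the private variables in a nonconstant monomial of $\tilde g$ determine $j$, and then determine the exponent of $x$. The coefficient is $\pm\gamma^j$, and its slope is at most the degree of the monomial.

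The polynomial $f_p$ is a product of at most $k$ such factors $g$. For kind $0$ this is clear. For kind $(d,\epsilon)$, write $\eta=(-x)^d$. For a suitable ordering $(a',a'')$ of $a$ and $a+1$, we have
$$f_p=\frac{1-[a']\eta}{1-[a'']\eta}=(1-[a']\eta)\prod_{i\ge0,\ 2^id\le k}\bigl(1+([a'']\eta)^{2^i}\bigr).$$
Let $\tilde f$ be the product of the corresponding polynomials $\tilde g$, with disjoint sets of private variables. It is an $f_p$-multiple with at most $2k^2$ private variables, and its only term without a private variable is $1$.

{\bf Step 2:} For kind $0$ put
$$\varphi=f_p\left(1+[a]\frac{y-x}{1+x}\right)=\rho_p+([2a]-[a])\frac{x(y-x)}{1+x}.$$
For kind $(d,\epsilon)$ put
$$\varphi=f_p=\rho_p+\sum_{i\ge1}\bigl([ia'']-[a'+(i-1)a'']\bigr)\eta^i .$$
In both cases $\varphi$ is an $f_p$-multiple of the form
$$\varphi=\rho_p+\sum_\nu([\alpha_\nu]-[\beta_\nu])\,\nu .$$
Here $\nu$ runs over at most $2k$ monomials $x^i$ or $yx^i$ of degree at least $2$, and $[\alpha_\nu]$ and $[\beta_\nu]$ have slopes between $1$ and $\deg\nu$.

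{\bf Step 3:} Write $\nu$ as a product of $\deg\nu$ variables. Replace each factor $r$ by $(r-z)/(1+z')$, with new private variables $z,z'$ for each factor. Multiply the result by a copy of $\tilde f$ in new private variables. We obtain an $f_p$-multiple $\nu+U_\nu$.

Every monomial of $U_\nu$ contains a private variable and has degree at least $\deg\nu$. Its private variables determine its exponent of $x$. Its coefficient has the form $\pm[ea+c]$, where $e+\deg\nu$ is at most its degree. Let $U'_\nu$ be a copy of $U_\nu$ in new private variables, and define
$$A_p=\sum_\nu\bigl([\beta_\nu]U'_\nu-[\alpha_\nu]U_\nu\bigr),\qquad B_p=[a]\sum_\nu\bigl(U'_\nu-U_\nu\bigr).$$
Then (1) follows from
$$\rho_p+A_p=\varphi+\sum_\nu\bigl([\beta_\nu](\nu+U'_\nu)-[\alpha_\nu](\nu+U_\nu)\bigr),\qquad U'_\nu-U_\nu=(\nu+U'_\nu)-(\nu+U_\nu).$$
The polynomials $U_\nu$ and $U'_\nu$ have pairwise disjoint sets of private variables, so (2) and (3) hold. The number of private variables is at most $2\cdot2k(2k+2k^2)\le12k^3$.
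\end{proof}

We next describe the point set $Y$ used to correct $F_E$. It is divided into {\it rows}. Each point lies in a column of $P$ and has the label of that column. Fix a column $p_0$ of label $0$. The rows are as follows.

\begin{itemize}
\item Each cell $C\in E$ is a row, with one point in each column of kind $0$.
\item Each cell $C\in E$ has $25k^7$ {\it auxiliary rows}, each consisting of one new point in every column.
\item Each infinite point is a row by itself and lies in column $p_0$.
\end{itemize}

The points of $C$ and of its auxiliary rows are said to be {\it attached to} $C$. Order $Y$ first by the cell to which a point is attached, then by column, and then by row, with the infinite points last.

Let $S=\{s_1<\dots<s_k\}\subseteq Y$. Put $b_r=1$ if $s_r$ and $s_{r+1}$ are attached to the same cell and lie in the same column. Otherwise, and for $r\in\{0,k\}$, put $b_r=0$. The {\it pattern} of $S$ is
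$$\pi=(\pi_1,\dots,\pi_k),\qquad \pi_r=(\text{row of }s_r,\ b_{r-1},\ b_r).$$
The position $r$ and the point $s_r$ are {\it free} if $s_r$ lies in a cell $C\in E$ and no other point of $S$ is attached to $C$. The pattern determines the free positions. Moving a free point within its cell does not change the pattern.

\begin{construction}\label{signed}
There are a family $\cS$ of $k$-subsets of $Y$ and maps $\chi^+,\chi^-:\cS\to G$ such that
$$F_E+\sum_{S\in\cS}\bigl([\chi^+(S)]-[\chi^-(S)]\bigr)y^S$$
is balanced, and every $S=\{s_1<\dots<s_k\}\in\cS$ has the following properties.

\noindent (1) $S$ meets an auxiliary row.

\noindent (2) For each $C\in E$, either $S$ has a free point in $C$, or at least two points of $S$ are attached to $C$ and they do not all lie in one auxiliary row.

\noindent (3) $\chi^-(S)=c+\sum_re_r\sigma(s_r)$, where the integers $c,e_1,\dots,e_k$ depend only on the pattern of $S$. Moreover $1\le|e_r|\le2k$, and $e_r=1$ if $r$ is free.
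\end{construction}

\begin{proof}
{\bf Step 1:} Let $\Omega$ be the set of pairs $\omega=(C,p)$ with $C\in E$ and $p$ an active column. Define $f_\omega$, $\rho_\omega$, and $A^{(i)}_\omega$, $B^{(i)}_\omega$ for $1\le i\le k$, from $f_p,\rho_p,A_p,B_p$ by renaming variables as follows. The variable $x$ becomes a variable $x_C$ shared by all columns of $C$. The variable $y$ becomes $y_s$, where $s$ is the point of $C$ in column $p$. The private variables are taken anew for each pair $(\omega,i)$, and we call $i$ their {\it level}. For $J\subseteq\Omega$ write $A^{(i)}_J=\prod_{\omega\in J}A^{(i)}_\omega$, and similarly $B^{(i)}_J$. Put
\begin{equation}\label{phi1}
\Phi_E=\sum_{j\ge0}(-1)^j\sum_{J_1,\dots,J_j}B^{(1)}_{J_1}\cdots B^{(j)}_{J_j}\prod_{\omega\notin J_1\cup\dots\cup J_j}\bigl(\rho_\omega+A^{(j+1)}_\omega\bigr).
\end{equation}
The inner sum is over sequences of disjoint nonempty subsets of $\Omega$. Each $B^{(i)}_\omega$ has only terms of degree at least $2$, so only $j\le k/2$ contributes and $k$ levels suffice.

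Each summand contains exactly one $f_\omega$-multiple for every $\omega\in\Omega$. Applying \eqref{prodf} to each cell, we see that $\Phi_E$ is congruent to an invariant modulo $\Gamma$.

Expand the last product in \eqref{phi1} according to the set of those $\omega$ for which $A^{(j+1)}_\omega$ is chosen. Separating the empty set from the others gives
\begin{equation}\label{phi2}
\Phi_E=\prod_{\omega\in\Omega}\rho_\omega+\sum_{j\ge1}(-1)^{j-1}\!\!\sum_{J_1,\dots,J_j}\!\!B^{(1)}_{J_1}\cdots B^{(j-1)}_{J_{j-1}}\bigl(A^{(j)}_{J_j}-B^{(j)}_{J_j}\bigr)\!\!\prod_{\omega\notin J_1\cup\dots\cup J_j}\!\!\rho_\omega .
\end{equation}
Consider a monomial in the expansion of the double sum. By Lemma~\ref{local}(3), its private variables determine $j$ and $J_1,\dots,J_j$. Its variables other than the $x_C$ then determine the monomial chosen for each $\omega$. So it arises once from $A^{(j)}_{J_j}$ and once from $B^{(j)}_{J_j}$. These two products have the same signs, so its coefficient is a difference of two basis elements of $R$.

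{\bf Step 2:} For $E'\subseteq E$, setting to zero all variables belonging to cells outside $E'$ turns $\Phi_E$ into $\Phi_{E'}$, where $\Phi_\emptyset=1$. Therefore
$$\Psi=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\Phi_{E'}$$
consists of the terms of $\Phi_E$ that contain a variable of every cell of $E$. It is congruent to an invariant modulo $\Gamma$. By Lemma~\ref{infty}, the part of degree $k$ of $\Psi\prod_i(1+y_{\infty_i})$ is balanced. The first product in \eqref{phi2} contributes exactly $F_E$ to this part.

{\bf Step 3:} Linearize all private variables and all $x_C$. The resulting polynomial is multilinear and balanced. We identify its new variables with auxiliary points.

A variable that comes from a private variable of $(C,p)$ is placed in column $p$ of an auxiliary row of $C$. The row is indexed by the kind of $p$, the level, the name of the private variable in Lemma~\ref{local}, and the name of the new variable in Lemma~\ref{lin}. The variables that come from $x_C$ are placed in column $p_0$, each in a further auxiliary row of $C$. There are fewer than $2k$ kinds, so we need at most $2k\cdot k\cdot12k^3\cdot k^2+k^2\le25k^7$ rows for each cell. Let $\cS$ be the family of sets arising from the double sum in \eqref{phi2}. The polynomial now has the stated form, and (1) holds.

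We check (2). Some point of $S$ is attached to $C$, by Step 2. If all pairs $(C,p)$ contribute terms of $\rho_{(C,p)}$, then all points of $S$ attached to $C$ lie in $C$, and (2) holds. Otherwise some pair contributes a monomial of degree at least $2$ from Lemma~\ref{local}. This gives at least two points in different rows.

We check (3). The pattern tells us the rows of the points of $S$, and which points lie in the same column and are attached to the same cell. So it determines the kind, the level (if any) and the monomial of every pair $(C,p)$ that makes a nonconstant contribution. It also determines all signs, and hence which of the two colors is $\chi^-(S)$.

Such a pair adds $e\sigma(p)+c$ to $\chi^-(S)$, where $1\le e\le k$ and $c$ are determined by the pattern. Suppose that it supplies $n$ points, not counting those that come from $x_C$. Then $1\le n\le k$, and all these points have label $\sigma(p)$. Put $e_r=e+n-1$ for the first of them and $e_r=-1$ for the others. A free point comes from $\rho_{(C,p)}$, so it gets $e_r=1$. Infinite points and points that come from some $x_C$ have label $0$, and we give them $e_r=1$.
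\end{proof}

The colors $\chi^-(S)$ cannot yet be subtracted, because $S$ has color $\sigma(S)$ in the sum coloring. We first recolor each $S$ with $\chi^-(S)$ by a balanced change.

\begin{construction}\label{recolor}
Let $h=2^8k^{13}$. Add $h$ {\rm spare cells} to the cells of $E$ and the infinite points. There are a family $\cB_E$ of $k$-subsets of the resulting set and a map $c_E:\cB_E\to G$ such that
$$F_E+\sum_{B\in\cB_E}\bigl([c_E(B)]-[\sigma(B)]\bigr)y^B$$
is balanced. If $B\in\cB_E$ misses exactly $i$ cells of $E$, then $B$ meets at least $\max(1,2i)$ spare cells. If $|E|=k$, then $\cB_E=\emptyset$.
\end{construction}

\begin{proof}
Apply Construction~\ref{signed}. If $|E|=k$, then (1) and (2) force $\cS=\emptyset$, and we are done. Below, $\pi$ always denotes the pattern of a member of $\cS$.

{\bf Step 1:} For $1\le j,r\le k$ and each triple $\tau$ consisting of a row of $Y$ and two bits, add a {\it new row} $Z(j,r,\tau)$. It has $2k|P|$ points, $\sigma$ is uniform on it, and it contains a distinguished labeled copy of $P$.

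Let $1\le|e|\le2k$. Multiplication by $e$ on $G$ is at most $2k$-to-one, so $e\sigma$ takes each value at most $2k|P|/N$ times on $P$. Hence on each new row we can choose a uniform map $\theta_e$ that agrees with $e\sigma$ on the copy of $P$. On $Y$ we put $\theta_e=e\sigma$.

The set $Y$ has at most $26k^8$ rows, so there are at most $104k^{10}$ new rows. Divide each auxiliary row into $k^2$ cells and each new row into $2k^3$ cells. This gives at most $26k^{10}+208k^{13}\le h$ cells, which we identify with distinct spare cells.

{\bf Step 2:} A {\it state} consists of a pattern $\pi$ and a chain $I_0\supset I_1\supset\dots\supset I_j$, $j\ge0$, where $I_0$ is the set of positions that are not free and every $|I_{i-1}\setminus I_i|$ is odd. The {\it tuples} of this state are all $\mathbf s=(s_1,\dots,s_k)$ obtained by the following independent choices.
\begin{itemize}
\item For free $r$, the point $s_r$ is any point of the cell prescribed by $\pi_r$.
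\item For $r\in I_{i-1}\setminus I_i$, the point $s_r$ is any point of $Z(i,r,\pi_r)$.
\item The sequence $(s_r)_{r\in I_j}$ is any sequence that occurs in the positions $I_j$ of some $k$-subset of $Y$ with pattern $\pi$.
\end{itemize}
With the integers $c,e_r$ belonging to $\pi$ in Construction~\ref{signed}(3), put
$$\kappa_\pi(\mathbf s)=\Bigl[c+\sum_r\theta_{e_r}(s_r)\Bigr]-\Bigl[\sum_r\sigma(s_r)\Bigr].$$
For $r\in I_j$, let $s'_r$ be the point of $Z(j+1,r,\pi_r)$ that corresponds to the column of $s_r$. This row exists, since $j<k$ when $I_j\ne\emptyset$. Replacing $s_r$ by $s'_r$ does not change $\kappa_\pi$. Define
$$Q=\sum_{\text{states}}\ \sum_{\mathbf s}\kappa_\pi(\mathbf s)\prod_{r\notin I_j}y_{s_r}\prod_{r\in I_j}\bigl(y_{s_r}-y_{s'_r}\bigr).$$

Fix a state and the points $s_r$, $r\in I_j$, and sum over the other points. Each of the two terms of $\kappa_\pi$ gives a product of a constant, differences of variables, and sums $\sum_s[\theta(s)]y_s$ with $\theta$ uniform. Here we use $e_r=1$ for free $r$. Thus $Q$ is balanced.

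{\bf Step 3:} We compute the coefficients of $Q$. A term in its expansion is given by a state, a tuple, and a set $U\subseteq I_j$ of positions at which $s'_r$ is chosen. Its sign is $(-1)^{|U|}$. Let $B$ be the resulting $k$-set.

The set $B$ determines $\pi$ and the position of each of its points. Indeed, a point in $Z(i,r,\pi_r)$ displays its position $r$ and the entry $\pi_r$. The points of $B\cap Y$ fill the other positions in increasing order and display their rows. A bit $b_r$ can be read directly if positions $r$ and $r+1$ both hold points of $Y$. Otherwise it is part of a displayed entry. We may therefore write $\kappa(B)$ for the value of $\kappa_\pi$ on this tuple.

The set $B$ also determines a chain $I_0\supset\dots\supset I_n$, in which $I_{i-1}\setminus I_i$ is the set of positions held by the rows $Z(i,\cdot,\cdot)$. There are two cases.

(i) $n=0$. Then $B$ occurs exactly once, with sign $+$. Every $S\in\cS$ occurs in this way, and $\kappa(S)=[\chi^-(S)]-[\sigma(S)]$.

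(ii) $n\ge1$. Put $V=I_{n-1}\setminus I_n$. Then $B$ can occur in only two ways, each at most once. It may come from the state $(\pi;I_0,\dots,I_{n-1})$ with $U=V$, with sign $(-1)^{|V|}$. If $|V|$ is odd, it may also come from the state $(\pi;I_0,\dots,I_n)$ with $U=\emptyset$, with sign $+$. If it occurs in the first way with $|V|$ odd, then it is a tuple of the longer state, so the two occurrences cancel.

Thus the coefficient of $y^B$ in $Q$ is $0$ or $\kappa(B)$. It follows that every nonzero coefficient of
$$Q+\sum_{S\in\cS}\bigl([\chi^+(S)]-[\chi^-(S)]\bigr)y^S$$
has the form $[c_E(B)]-[\sigma(B)]$. Let $\cB_E$ be the family of sets with nonzero coefficient. Adding $F_E$ gives a balanced polynomial.

{\bf Step 4:} Let $B\in\cB_E$, with pattern $\pi$ as in Step 3. By Construction~\ref{signed}(1), $B$ meets an auxiliary or new row, and hence a spare cell. Suppose that $B$ misses $C\in E$. Then $\pi$ has no free position in $C$. By Construction~\ref{signed}(2), at least two positions of $\pi$ are attached to $C$, and they are not all in one auxiliary row. The points of $B$ in these positions lie in auxiliary or new rows. A new row contains at most one point of $B$, so these points occupy at least two rows. Different cells $C$ give different rows, and each spare cell meets at most one row. This proves the required bound.
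\end{proof}

\section{The spectrum for $\LS[N](t,t+1,v)$}

It remains to choose the spare cells inside $X$ so that no block is recolored twice. For disjoint sets $E,H\subseteq\{1,\dots,m\}$, say that $(E,H)$ {\it claims} a set $K$ if
$$|K|\le k,\qquad K\subseteq E\cup H,\qquad |K\setminus E|\ge\max(1,\,2|E\setminus K|).$$

\begin{lemma}\label{pack}
Let $h\ge k\ge2$ and $m\ge2^{10}k^3h^4$. One can assign to each $E\subseteq\{1,\dots,m\}$ with $1\le|E|<k$ an $h$-subset $H(E)$ of $\{1,\dots,m\}\setminus E$, so that no set is claimed by two of the pairs $(E,H(E))$.
\end{lemma}

\begin{proof}
Suppose that $(E,H)$ claims $K$. Put $i=|E\setminus K|$ and $j=|K|-|E|$. Then $|K\setminus E|=i+j$, so $j\ge1$ and $i\le j$. For a given $j$, the pair $(E,H)$ therefore claims at most
$$\sum_{i=0}^jk^ih^{i+j}\le2(kh^2)^j$$
sets.

Now fix $K$ with $|K|\le k$, and for each $E'$ let $H'$ be a uniformly random $h$-set disjoint from $E'$. The set $H'$ contains a given $r$-set with probability at most $(2h/m)^r$. So the expected number of sets $E'$ of size $|K|-j'$ for which $(E',H')$ claims $K$ is at most
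$$\sum_{i=0}^{j'}k^{i+j'}m^i(2h/m)^{i+j'}\le2(4k^2h^2/m)^{j'}.$$

Order the sets $E$ by nondecreasing size. Let $p_E(E',H')$ be the probability that $(E,H)$ and $(E',H')$ claim a common set, when $H$ is a uniformly random $h$-set disjoint from $E$. If $E'$ precedes $E$, then a common set has $j'\ge j$. Hence
\begin{equation}\label{mean}
\sum_{E'\text{ before }E}\mathbb E_{H'}\,p_E(E',H')\le\sum_{j\ge1}2(kh^2)^j\cdot4\Bigl(\frac{4k^2h^2}m\Bigr)^j\le\frac8{255}<\frac1{30}.
\end{equation}
A common set forces $H$ to meet $E'\cup H'$. So we always have $p_E(E',H')\le\delta$, where $\delta=4h^2/m$.

We choose the sets $H(E)$ in order. At the turn of $E$, put
$$Z_E=\sum_{E'\text{ before }E}p_E(E',H(E')).$$
If $Z_E>1/2$, stop. Otherwise at least half of the choices of $H(E)$ claim no previously claimed set, and we pick one of these uniformly at random. If the process stops, all undefined summands are taken to be $0$.

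Given the earlier choices, the expectation of each summand of $Z_E$ is at most twice the corresponding term in \eqref{mean}. Since $e^{z/\delta}\le1+2z/\delta$ for $0\le z\le\delta$, successive conditioning gives $\mathbb E\,e^{Z_E/\delta}\le e^{4/(30\delta)}$. By Markov's inequality,
$$\Pr(Z_E>1/2)\le e^{-1/(3\delta)}=e^{-m/(12h^2)}.$$
There are at most $m^k$ sets $E$. We have $\sqrt m>12kh^2$ and $\sqrt m>\ln m$, so $m^ke^{-m/(12h^2)}<1$. Thus with positive probability the process never stops.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}:}
The case $N=1$ is trivial, so let $N\ge2$. Take $X$ as in Section 3, and number its cells $1,\dots,m$. With $k=t+1$ and $h=2^8k^{13}$ we have
$$2^{10}k^3h^4=2^{42}k^{55}\le(2k)^{55}\le m.$$
Choose the sets $H(E)$ by Lemma~\ref{pack}. For $1\le|E|<k$, apply Construction~\ref{recolor} and identify the spare cells with the cells in $H(E)$, preserving labels. For $|E|=k$ no spare cells are needed.

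For $B\in\cB_E$, the set of cells met by $B$ is claimed by $(E,H(E))$. So the families $\cB_E$ are pairwise disjoint. Define $c(B)=c_E(B)$ for $B\in\cB_E$, and $c(B)=\sigma(B)$ for all other $k$-subsets of $X$. There are only $t$ infinite points, so every $k$-subset meets a cell and occurs in exactly one $F_E$. Therefore
$$\sum_B[c(B)]y^B=\sum_E\Bigl(F_E+\sum_{B\in\cB_E}\bigl([c_E(B)]-[\sigma(B)]\bigr)y^B\Bigr).$$
The right side is balanced, and Lemma~\ref{crit} gives the large set. \qed

\medskip
For completeness we include the usual counting argument.

\medskip
\noindent{\bf Proof of Theorem~\ref{nec}:}
Put $n=v-t$. The blocks through a fixed set of $t+1-j$ points are divided equally among the $N$ designs. So $N$ divides
$$\binom{n+j-1}{j}=\frac nj\prod_{i=1}^{j-1}\frac{n+i}{i}\qquad(1\le j\le t+1).$$
Let $\ell$ be a prime dividing $N$. Let $\ell^a$ and $\ell^b$ be its highest powers dividing $N$ and $n$, and put $e=\lfloor\log_\ell(t+1)\rfloor$. Take $j=\ell^{\min(b,e)}$. For $i<j$, the numbers $n+i$ and $i$ contain the same power of $\ell$. So $\ell$ has exponent $b-\min(b,e)$ in the binomial coefficient. This is at least $a\ge1$, and hence $b\ge a+e$. \qed

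\medskip
\noindent{\bf Proof of Theorem~\ref{teir}:}
Put $L=\lcm(1,\dots,t+1)$. Every $\Lambda(N,t)$ divides $L$, so Theorem~\ref{main} with $m=(2t+2)^{55}L/\Lambda(N,t)$ gives the upper bound. Theorem~\ref{nec} with $N=L$ shows that $L$ divides $\lambda^*(t)$. Finally, $\ln L=(1+o(1))t$ by the prime number theorem. \qed

\section{Group divisible designs and larger blocks}

Take $u>t$ disjoint {\it groups} of $g$ points each. A set is {\it transverse} if it has at most one point in each group. A {\it large set of $N$ group divisible $t$-designs of type $g^u$ with block size $t+1$} is a partition of the transverse $(t+1)$-sets into $N$ classes, such that every transverse $t$-set lies in exactly $g(u-t)/N$ members of each class. For $t=2$ these are the large sets of \cite{NCJ}.

\begin{theorem}\label{gdd}
Let $N'=N/\gcd(N,g)$. Such a large set exists whenever $u=t+mN'\Lambda(N',t)$ with $m\ge(2t+2)^{55}$. If no prime $\ell\le t+1$ divides both $g$ and $N'$, then the condition $N'\Lambda(N',t)\mid u-t$ is necessary.
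\end{theorem}

\begin{proof}
We use the standard inflation. Put $d=\gcd(N,g)$, and identify each group with $\Z_g$. By Theorem~\ref{main} there is an $\LS[N'](t,t+1,u)$ on the set of groups. Color a transverse $(t+1)$-set by the class of its set of groups, together with the sum of its points modulo $d$. Then each transverse $t$-set has $\frac{u-t}{N'}\cdot\frac gd$ extensions of each of the $N$ colors.

Conversely, counting the blocks through a transverse $(t+1-j)$-set shows that $N$ divides $g^j\binom{u-t+j-1}{j}$ for $1\le j\le t+1$. The case $j=1$ gives $N'\mid u-t$, which deals with the primes greater than $t+1$. A prime $\ell\le t+1$ dividing $N'$ does not divide $g$, so the proof of Theorem~\ref{nec} applies to it.
\end{proof}

\begin{theorem}\label{blocks}
Let $1\le t\le j<k$ and $m\ge(2k)^{55}$. Then an $\LS[N](t,k,j+mN\Lambda(N,k-1))$ exists. In particular, suppose that $N$ is a power of a prime greater than $k$ and that $v\ge(2k)^{55}N+k$. Then an $\LS[N](t,k,v)$ exists if and only if $N$ divides $\binom{v-t}{k-t}$.
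\end{theorem}

\begin{proof}
Start with the large set of strength $k-1$ from Theorem~\ref{main}. Deleting a point and all blocks through it lowers the order and the strength by one. Do this $k-1-j$ times. The result has the required order and has strength $j$, so it also has strength $t$.

Now let $N$ be a power of a prime $\ell>k$, so that $\Lambda(N,k-1)=1$. The condition $N\mid\binom{v-t}{k-t}$ is necessary because the index is an integer. At most one of $v-t,\dots,v-k+1$ is divisible by $\ell$. So the condition gives $v=j+mN$ with $t\le j<k$ and $m\ge(2k)^{55}$, and the first part applies.
\end{proof}

\end{document}
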